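# Information acceleration in the time-independent Bose–Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles in the Bose–Hubbard model obey a speed limit. It has remained open whether information does, when the Hamiltonian is static and the initial density is bounded. We prove that in three or more dimensions it need not. We construct one time-independent Hamiltonian, with the standard uniform on-site repulsion and with bounded, site-dependent potentials and nearest-neighbor hoppings, and one Fock state with at most one boson per site. For every large $t$, removing a suitable boson flips a local observable at distance at least $t^{1+c}$ at time $t$, with probability tending to one.

---

In a spin system with bounded local interactions, the influence of one site on another at distance $r$ after time $t$ is at most

$$C e^{-c(r-vt)}. \tag{1}$$

This is the Lieb–Robinson bound [1]. Its proof fails for bosons, whose local energies are unbounded, and some bosonic models violate it [2].

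For the Bose–Hubbard model, particle transport is well understood. It is at most ballistic [3,4]. Faupin, Lemm, Sigal and Zhang showed that faster motion of a macroscopic cluster is exponentially unlikely in the particle number [5], and Li and Lemm treated long-range hopping [6].

Less is known about information. Linear or almost linear light cones hold for special initial states [7–9]. For general states of bounded density in $D$ dimensions, Kuwahara, Vu and Saito proved a cone of radius $t^D$ up to logarithms [10]; see also [11,12]. They attained this radius by first collecting bosons on a line and then signalling along it. Their protocol, like its long-range counterpart [13], needs external driving and tailored interactions.

They asked whether acceleration can occur without driving. Kuwahara and Lemm posed the problem as Question 1 of [14], for bounded nearest-neighbor amplitudes $J_{xy}$, and noted that it is open even for the quadratic on-site interaction. In that case energy conservation is a serious obstacle. The $n$-th boson on a site costs an energy of order $Un$, while each particle starts with bounded energy.

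In this Letter, we show that acceleration occurs nonetheless. A closed Bose–Hubbard system can pool the energy of many particles, build a dense channel, and send a signal through it at a speed that grows as a power of time.

*Example: two superfluid blocks.* A short path holding $N\gg1$ bosons has a lowest excitation, a plasmon, of energy of order $\sqrt N$. A difference $a_i-a_{i'}$ cancels the condensate and has plasmon matrix elements of order $N^{1/4}$. Join two such paths by

$$J'(a_i-a_{i'})^\dagger(b_k-b_{k'})+\mathrm{h.c.}$$

An extra particle accompanied by a plasmon then hops with amplitude of order $J'\sqrt N$. For $N^{-1/2}\ll J'\ll1$, this is both fast and perturbative. Suitable fillings make this process resonant and detune all competing ones.

*Setup and main result.* We consider bosons on $\mathbb Z^D$, with $n_x=a_x^\dagger a_x$ and $N_Y=\sum_{x\in Y}n_x$.

*The model.* The Hamiltonian is

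$$H=\sum_{|x-y|=1}J_{xy}a_x^\dagger a_y+\frac U2\sum_x n_x(n_x-1)+\sum_x\mu_xn_x, \tag{2}$$

with $U>0$ and real, time-independent $J_{xy}=J_{yx}$ and $\mu_x$. In our construction the graph of nonzero hoppings has finite components. Hence $O(t)=e^{itH}Oe^{-itH}$ is well defined for local $O$.

*The main result.*

**Theorem 1 (Information acceleration).** *There are absolute constants $c,C>0$ with the following property. Let $D\ge3$ and $U>0$. There exist a Hamiltonian (2) with $|J_{xy}|,|\mu_x|\le CU$ and a Fock state $\psi$ with all $n_x\in\{0,1\}$ such that, for all large $t$, there are an occupied site $x_t$ and a set $Y_t$ of diameter at most $C$ satisfying*

$$\operatorname{dist}(x_t,Y_t)\ge (Ut)^{1+c}$$

*and, with $O_t=(-1)^{N_{Y_t}}$,*

$$\lim_{t\to\infty}\big|\langle\psi,O_t(t)\psi\rangle-\langle a_{x_t}\psi,O_t(t)\,a_{x_t}\psi\rangle\big|=2. \tag{3}$$

The proof is in the Supplemental Material.

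The state $a_{x_t}\psi$ arises from $\psi$ by a single-site unitary, so (3) describes asymptotically perfect transmission of one bit. It excludes (1) for this Hamiltonian and state. It also excludes every variant with slower spatial decay or with a velocity $t^{o(1)}$. Neither $H$ nor $\psi$ depends on $t$, and $\psi$ has bounded energy density.

The Hamiltonian satisfies the hypotheses of [5] and [10]. Macroscopic clusters are therefore confined to a linear cone, while information leaves every linear cone.

The couplings are inhomogeneous. Some hoppings are negative, and many are small or zero. The theorem thus rules out a speed limit for the class (2), but it does not decide the case of constant $J_{xy}$ and $\mu_x$. The exponent $c$ is very small.

*Description of the proof method.* We keep the two stages of [10], loading and signalling, and realize both with static couplings. The channel is a ring of the blocks in the example. Its links use destructive interference, as in the Creutz ladder [15].

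Each block is filled through a pyramid of occupation numbers with bounded slope, so that every hop costs bounded energy. That energy is supplied by a single particle which runs along a track and is repeatedly recharged. The track is a Feynman clock [16] with the perfect-transfer amplitudes of [17]. Static Bose–Hubbard graphs were used for computation in [18].

Loading to density of order $\lambda$ takes a time polynomial in $\lambda$. A local normal form, in the spirit of [19], shows that the channel can be made stable for any prescribed polynomial time. Its signal speed is a positive power of $\lambda$, so a long channel more than repays the loading time. Sender and receiver couple weakly to one mode of the channel, as in [20].

*Conclusions.* Energy conservation, uniform repulsion, bounded couplings and bounded initial occupations together do not imply a finite speed of information. A finite-speed theorem for the homogeneous Bose–Hubbard model would need further properties of its couplings. That model, dimension two, and the optimal exponent are not settled here.

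## References

1. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).
2. J. Eisert and D. Gross, Phys. Rev. Lett. **102**, 240501 (2009).
3. N. Schuch, S. K. Harrison, T. J. Osborne and J. Eisert, Phys. Rev. A **84**, 032309 (2011).
4. J. Faupin, M. Lemm and I. M. Sigal, Phys. Rev. Lett. **128**, 150602 (2022).
5. J. Faupin, M. Lemm, I. M. Sigal and J. Zhang, *Macroscopic suppression of supersonic quantum transport* (2025).
6. H. Li and M. Lemm, arXiv:2611.27650.
7. T. Kuwahara and K. Saito, Phys. Rev. Lett. **127**, 070403 (2021).
8. C. Yin and A. Lucas, Phys. Rev. X **12**, 021039 (2022).
9. J. Faupin, M. Lemm and I. M. Sigal, Commun. Math. Phys. **394**, 1011 (2022).
10. T. Kuwahara, T. V. Vu and K. Saito, Nat. Commun. **15**, 2520 (2024).
11. A. Elgart and M. Lemm, arXiv:2611.02263.
12. M. Lemm and C. Rubiliani, arXiv:2603.26209.
13. C. Rubiliani, C. Shang and T. Kuwahara, arXiv:2611.00776.
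14. T. Kuwahara and M. Lemm, arXiv:2405.04672.
15. M. Creutz, Phys. Rev. Lett. **83**, 2636 (1999).
16. R. P. Feynman, Found. Phys. **16**, 507 (1986).
17. A. Peres, Phys. Rev. A **32**, 3266 (1985); M. Christandl, N. Datta, A. Ekert and A. J. Landahl, Phys. Rev. Lett. **92**, 187902 (2004).
18. A. M. Childs, D. Gosset and Z. Webb, Science **339**, 791 (2013).
19. S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. **326**, 2793 (2011); W. De Roeck and F. Huveneers, Commun. Math. Phys. **332**, 1017 (2014).
20. A. Wójcik et al., Phys. Rev. A **72**, 034303 (2005).
21. G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000), Chapter 7.

---

# Supplemental Material

Part I analyzes one block. Part II proves Theorem 1. It suffices to take $D=3$. By rescaling time and shifting $\mu_x$, we may take the on-site energy to be $n_x^2+\mu_xn_x$.

## I. A single superfluid block

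A *block* is a path of $m\ge3$ sites with Hamiltonian $\mu N+N^2/m+h$, where $N$ is its particle number and

$$h=Q+J\mathcal K,\qquad Q=\sum_i\Big(n_i-\frac Nm\Big)^2,\qquad \mathcal K=\sum_{i<m}d_i^\dagger d_i,\qquad d_i=a_i-a_{i+1}.$$

This has the form (2). We take $J\in[1,2]$. Let $\varepsilon_0<\varepsilon_1\le\dots$ be the eigenvalues of $h$ at fixed $N$, with real eigenvectors $|N,k\rangle$. Put

$$\omega=4\sqrt{J/m}\,\sin\frac{\pi}{2m},\qquad \mathcal E=1+\frac{h}{\sqrt{1+N}}.$$

**Lemma 2.** *The following hold with constants independent of $J$ and $N$.*

*(a) For large $N$ and a constant $e_0$,*

$$\varepsilon_0=e_0\sqrt{JN}+O(N^{1/4}),\quad \varepsilon_1-\varepsilon_0=\omega\sqrt N+O(N^{1/4}),\quad \varepsilon_2-\varepsilon_0\ge\tfrac32\omega\sqrt N.$$

*(b) For all $N$, $|\langle N+1,0|a_1^\dagger|N,0\rangle|\ge c\sqrt{N+1}$. For large $N$ and $i\ne i'$, both $|\langle N+1,1|a_i^\dagger-a_{i'}^\dagger|N,0\rangle|$ and $|\langle N+1,1|a_1^\dagger|N,0\rangle|$ are comparable to $N^{1/4}$.*

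*(c) For $p\in\mathbb N$, $a^\#\in\{a_i,a_i^\dagger\}$ and every $N$-particle vector $\varphi$,*

$$\|\mathcal E^pa^\#\varphi\|\le C_p\sqrt{1+N}\,\|\mathcal E^p\varphi\|.$$

*(d) There is $\vartheta>0$ such that, for every $k\ge1$ and every interval $I$, the set of $J$ with $\varepsilon_k-\varepsilon_0\in I$ has measure at most $C|I|^\vartheta$.*

*Proof.* (a), (b). Write $n_i=N/m+N^{1/4}\xi_i$, so that $Q=\sqrt N|\xi|^2$. On bounded sets of $\xi$, the operator $N^{-1/4}(a_i-a_{i'})$ equals $m^{-1/2}$ times a difference quotient for $\partial_i-\partial_{i'}$, up to $O(N^{-1/2})$. Unit vectors with $\langle h\rangle\le C\sqrt N$ are therefore tight and have locally bounded difference quotients, so they are precompact as $N\to\infty$.

By the min–max principle, the low eigenvalues and eigenspaces of $h/\sqrt N$ converge to those of

$$|\xi|^2-\frac Jm\sum_{i<m}(\partial_i-\partial_{i+1})^2\quad\text{on }\Big\{\sum\xi_i=0\Big\}.$$

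The frequencies of this oscillator are $4\sqrt{J/m}\sin(\pi l/2m)$, $1\le l<m$. Its eigenfunctions, sampled on the lattice, are approximate eigenvectors of $h$ with error $O(N^{1/4})$. This gives (a).

The first element in (b) is nonzero by Perron–Frobenius and is asymptotic to $\sqrt{N/m}$. The second, divided by $N^{1/4}$, tends to a nonzero multiple of $v_i-v_{i'}$. Here $v_i=\cos(\pi(i-\frac12)/m)$ is strictly monotone. Reflection symmetry gives the third from the case $(i,i')=(1,m)$.

(c) By induction, $\mathrm{ad}_h^k(a^\#)$ is a sum of terms of the following form: a polynomial of degree $l$ in the $n_i-N/m$, times $2r+1$ creation or annihilation operators, with $l+2r\le k$. Hence

$$\|\mathrm{ad}_h^k(a^\#)\varphi\|\le C_k\sqrt{1+N}\,\|(Q+N+1)^{k/2}\varphi\|.$$

For $\Lambda\ge1$ we have $\|(Q+\Lambda)^k\mathcal K(Q+\Lambda)^{-k}\|\le C_kN$. A Neumann series, with $\Lambda$ a large multiple of $N+1$, and interpolation allow us to replace $Q$ by $h$ in the display. Now use $h^pa^\#=\sum_k\binom pk\mathrm{ad}_h^k(a^\#)h^{p-k}$ and $(h+N+1)^{1/2}\le\sqrt{1+N}\,\mathcal E$.

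(d) Let $\varphi$ be a normalized eigenvector with eigenvalue $\varepsilon$. For a bond $(i,i+1)$ put

$$u=n_i-n_{i+1},\qquad w=\mathrm i(a_i^\dagger a_{i+1}-a_{i+1}^\dagger a_i),\qquad z=n_i+n_{i+1}-d_i^\dagger d_i.$$

A direct calculation gives $[Q,uw+wu]=4\mathrm i(uzu+z)$. Each of $w$, $[\mathcal K,u]$ and $[\mathcal K,w]$ is a sum of terms $a^\dagger d$ and $d^\dagger a$. Its norm on $\varphi$ is thus at most $C(N\langle\mathcal K+1\rangle)^{1/2}$. The identity $\langle[h,uw+wu]\rangle=0$ now yields

$$\langle(n_i+n_{i+1})u^2\rangle\le\|d_iu\varphi\|^2+C(\varepsilon+N)\langle\mathcal K+1\rangle.$$

Since $\|\mathcal K\|\le4N$ and a hop changes $\sqrt Q$ by at most $\sqrt2$, the Combes–Thomas estimate shows that $\varphi$ has weight $O(e^{-c\sqrt N})$ on $\{Q\ge C(\varepsilon+N)\}$. So the first term on the right obeys the same bound as the second. Also, pointwise,

$$\sum_i(n_i+n_{i+1})(n_i-n_{i+1})^2\ge c\big(\max_i n_i^{3/2}-\min_i n_i^{3/2}\big)^2\ge cNQ.$$

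Therefore

$$cN\big(\varepsilon-J\langle\mathcal K\rangle\big)\le C(\varepsilon+N)\langle\mathcal K+1\rangle. \tag{S1}$$

We claim that $\partial_J(\varepsilon_k-\varepsilon_0)=\langle\mathcal K\rangle_k-\langle\mathcal K\rangle_0\ge1$ for large $N$. Otherwise $\langle\mathcal K\rangle_k\le C\sqrt N$, and (S1) gives $\varepsilon_k\le C\sqrt N$. The harmonic limit and the oscillator's virial theorem then give $J\langle\mathcal K\rangle=\varepsilon/2+o(\sqrt N)$ for both states. This contradicts the gap in (a).

For each of the finitely many remaining $N$, the analytic branches of $\varepsilon_k-\varepsilon_0$ diverge as $J\to\infty$. They are thus nonconstant, and (d) follows. ∎

## II. Proof of Theorem 1

We build one finite system for each large integer $\lambda$.

- Step 1 defines the channel.
- Step 2 puts it in normal form and proves fast transfer.
- Step 3 defines the loaders.
- Step 4 tunes them to act as independent clocks.
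- Step 5 controls the full evolution.

For a large integer $A$, set

$$\epsilon=\lambda^{-A},\quad\delta=\epsilon^{20},\quad\kappa=\epsilon^{24},\quad T=\frac{\pi}{2\kappa},\quad g=\lambda^{3/8},\quad\eta=\lambda^{-1/20}.$$

Let $K=2000A$ and $P=10K$. Let $L$ be the multiple of $8P$ nearest to $\lambda^{1/4}/\kappa$. Put $\ell_0=\lambda^\beta$, with $\beta>0$ small in terms of $K$.

The symbol "poly" denotes a quantity bounded by $C\lambda^{C_0}$, where **the exponent $C_0$ does not depend on $A$**. The prefactor may. Finitely many such exponents occur, and $A$ is chosen much larger than all of them. An error is *negligible* if it is at most $\delta^4\,\mathrm{poly}$.

### Step 1: The channel

Take a ring of blocks $j\in\mathbb Z_L$ and three further blocks $\mathsf S,\mathsf F,\mathsf R$. Link $\mathsf F$ to block $0$, $\mathsf R$ to block $L/2$, and $\mathsf S$ to $\mathsf F$. Every block has three disjoint pairs of sites, called ports, at fixed positions. A link joins two ports by

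$$\zeta\lambda^{-1/8}\big[(a_i-a_{i'})^\dagger(b_k-b_{k'})+\mathrm{h.c.}\big]. \tag{S2}$$

The ring links are identical and have $\zeta=1$. The links from the ring to $\mathsf F$ and $\mathsf R$ are identical and have $\zeta=\zeta_2$. The last link has $\zeta=\zeta_1$.

This is a nearest-neighbor model on $\mathbb Z^3$. Place the two ports of a link on the diagonals of one plaquette, so that (S2) consists of its four edges. Connect the two sites of one port by a four-step arch above the plaquette, and those of the other by an arch below. Join the three arches of each block by disjoint paths of a fixed large even length. Linked blocks have their ports on opposite sublattices, which is consistent because $L$ is even. This fixes $m$ as an absolute constant. Lay the ring out as two parallel strands, with blocks $0$ and $L/2$ at opposite ends.

Color the ring blocks by $j\bmod P$. Give $\mathsf F$ and $\mathsf R$ one new color, and $\mathsf S$ another. The parameters $J_j$ and $\mu_j$ depend only on the color. Confine the $J_j$ to fixed short intervals on which, for some $\sigma>0$,

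$$\sigma\le\Big|\sum k_j\omega_j\Big|\le\tfrac1{10}\min_j\omega_j \tag{S3}$$

for every nonzero integer vector $k$, indexed by colors, with $\sum k_j=0$ and $\sum|k_j|\le3K$. Intervals around close, rationally independent frequencies have this property.

**Lemma 3.** *One can choose the $J_j$ in the middle halves of these intervals, and $\mu_j\in[0,1]$, so that the following holds. On any set of blocks with distinct colors, take two product eigenstates with at most $2\ell_0$ particles per block. Their energies differ by at least $2\eta$, unless they have the same particle numbers and the same set of excited blocks.*

*Proof.* Choose the parameters independently and uniformly. If a particle number differs, vary that block's $\mu_j$. Otherwise some block is excited in exactly one of the states, and Lemma 2(d) applies. The total failure probability is at most $C\ell_0^{C(K)}(\eta+\eta^{\vartheta})$, which tends to zero for small $\beta$. ∎

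The fillings will follow the schedule

$$N_j(\ell)=\max\Big\{0,\Big\lfloor\ell-\frac m2\omega_j\sqrt\ell\Big\rfloor\Big\},\qquad \ell=0,\dots,\lambda.$$

Each increment is $0$ or $1$. By Lemma 2(a), near this filling the energy for adding a particle to the ground state is

$$\nu_j(\ell)+O(\ell^{1/4}),\qquad \nu_j(\ell)=\frac{2\ell}m-\omega_j\sqrt\ell. \tag{S4}$$

Adding it into the first excited level costs $2\ell/m+O(\ell^{1/4})$ in every block.

Let $|\mathbf N\rangle$ be the product of ground states with fillings $\mathbf N$. Let $|j\rangle$ be obtained from $|\mathbf N(\lambda)\rangle$ by putting block $j$ in the state $|N_j(\lambda)+1,1\rangle$. We say that $|j\rangle$ has the *signal* at $j$.

### Step 2: Normal form and fast transfer

Restrict each block to $N\le2\lambda$ and $\mathcal E\le\lambda^{1/100}$. Step 5 removes this restriction. Let $H_0$ be the sum of the block Hamiltonians. For a set $X$ of blocks put

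$$\gamma_X=\lambda^{-1/16}\sqrt{1+N_X}.$$

Since $\|(a_i-a_{i'})\varphi\|^2\le C\langle\varphi,h\varphi\rangle$, a link on $X$ has norm at most $\zeta\eta\gamma_X$ in each sector of $N_X$.

Fix a smooth even function $\chi$, supported in $[-1,1]$ and equal to one near zero. For $V$ supported on $X$ and commuting with $N_X$, define

$$\bar V=\chi(\mathrm{ad}_{H_0}/\gamma_X)V,\qquad \mathcal I(V)=\frac{1-\chi(\mathrm{ad}_{H_0}/\gamma_X)}{\mathrm{ad}_{H_0}}V. \tag{S5}$$

Both are integrals of $e^{iuH_0}Ve^{-iuH_0}$ against rapidly decaying functions of $\gamma_Xu$. In each sector,

$$\|\bar V\|\le C\|V\|,\qquad\|\mathcal I(V)\|\le C\|V\|/\gamma_X,\qquad V+[\mathcal I(V),H_0]=\bar V.$$

Define $G=G_1+\dots+G_K$ recursively. The operator $G_k$ results from applying $\mathcal I$ to each term of degree $k$ in the links in $e^{G_{<k}}He^{-G_{<k}}$. Such a term is a nested commutator on a connected set $X$ of at most $k+1$ blocks, and each block meets boundedly many terms. Since $\gamma_X$ increases with $X$, induction bounds the term by $C\eta^k\gamma_X$, times its factors $\zeta$. Taylor's formula gives

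$$e^GHe^{-G}=H_0+\sum_XZ_X+O(L\lambda\eta^K). \tag{S6}$$

Here $\eta^K=\delta^5$, so the remainder is $O(\delta^3)$. We record two properties.

**(N1)** $Z_X$ moves at most $K$ particles and changes $H_0$ by at most $\gamma_X$. The blocks of $X$ have distinct colors.

**(N2)** A product of boundedly many bonds and terms of $G$ or $Z$ maps states with all $\mathcal E_j\le b$ to states with all $\mathcal E_j\le b\,\ell_0^{1/4}$, up to an error smaller than every power of $\lambda$.

For (N2), note that each term is an integral of products of $H_0$-evolved bonds. By Lemma 2(c), it increases $\|\mathcal E_j^p\,\cdot\|$ by at most a factor $C_p\lambda^{C(K)}$. Apply Markov's inequality with $p$ large.

**Lemma 4.** *If $|N_j-N_j(\ell)|\le2$ for all $j\in X$, then $|\mathbf N\rangle$ is an eigenvector of $Z_X$. Every $Z_X$ preserves the span of the states $|j\rangle$.*

*Proof.* For $\ell\le\ell_0$, we have $\gamma_X\ll\eta$, so the first claim follows from Lemma 3. For $\ell>\ell_0$, let a transition change the fillings by $k$ and create excitation energy $W$. By (N1) and (S4),

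$$W=\sqrt\ell\,\Big(\sum k_i\omega_i+o(1)\Big). \tag{S7}$$

The upper bound in (S3) and the gap force $W=0$. The lower bound then forces $k=0$.

Starting from $|j\rangle$, measure the final $k$ and $W$ relative to $|\mathbf N(\lambda)\rangle$. Then (S7) holds with $\sum k_i=1$. By (S3) and Lemma 2(a), exactly one block $j'$ is excited, and it is in its first level. Applying (S3) to $k-e_{j'}$, where $e_{j'}$ is a unit vector, gives $k=e_{j'}$. ∎

Let $\mathsf h$ be the restriction of $H_0+\sum Z_X$ to the span of the $|j\rangle$, minus the energy of $|\mathbf N(\lambda)\rangle$.

**Lemma 5.** *One can choose $\zeta_1\asymp\kappa/g$ and $\zeta_2\asymp\kappa\sqrt L/g$, and change $J_{\mathsf S}$ and $J_{\mathsf F}=J_{\mathsf R}$ by $O(\lambda^{-1/8})$, so that $|\langle\mathsf R|e^{-it\mathsf h}|\mathsf S\rangle|\to1$ whenever $t/T\to1$.*

We keep the filling schedule fixed under this change. The energies in Lemma 3 move by $o(\eta)$.

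*Proof.* At $\zeta_1=\zeta_2=0$, the ring part $\mathsf h_0$ is $P$-periodic and has range at most $K$. Its terms of degree at least two are $O(\eta^2\lambda^{7/16})=o(g)$. By (S4) and Lemma 2(b), $(\mathsf h_0-2\lambda/m)/g$ is within $o(1)$ of a periodic Jacobi matrix with off-diagonal entries comparable to one in modulus.

The bands of such a Jacobi matrix have disjoint interiors. In their interiors the band functions have nonzero slope and the Bloch vectors have no zero entry [21]. These properties persist under the perturbation near Floquet phase $\pi/2$.

Fix an eigenvalue $E$ of $\mathsf h_0$ at that phase. Since $8P$ divides $L$, rotation by $L/2$ acts trivially on its eigenspace. All other eigenvalues are at distance at least $cg/L$ from $E$. For $p\ge1$, at most $Cp$ of them lie within $pg/L$.

By Lemma 2(a) and the intermediate value theorem, we can tune the uncoupled levels $|\mathsf S\rangle,|\mathsf F\rangle,|\mathsf R\rangle$ to $E$. The remaining part of $\mathsf h$ is

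$$\big(\zeta_1g_1|\mathsf F\rangle\langle\mathsf S|+\zeta_2|v_{\mathsf F}\rangle\langle\mathsf F|+\zeta_2|v_{\mathsf R}\rangle\langle\mathsf R|+\mathrm{h.c.}\big)+O(\zeta_2^2g).$$

Here $|g_1|\asymp g$. The vector $v_{\mathsf F}$ has bounded support and equals $g_2|0\rangle+o(g)$, with $|g_2|\asymp g$. The vector $v_{\mathsf R}$ is its rotation by $L/2$. Both therefore have the same projection $w$ on the $E$-eigenspace, and $\|w\|\asymp g/\sqrt L$.

Choose $\zeta_1$ and $\zeta_2$ so that the chain $\mathsf S,\mathsf F,w/\|w\|,\mathsf R$ has couplings of modulus $\sqrt3\kappa$, $2\kappa$, $2\kappa$. Then multiply the amplitude of the link to $\mathsf R$ by $\sqrt3/2$; this changes none of the preceding estimates. The chain is now equivalent to $2\kappa S_x$ for spin $3/2$, and it transfers perfectly at time $T$.

It remains to eliminate the other ring modes. Let $\mathcal G$ be the reduced resolvent of $\mathsf h_0$ at $E$, and put $\theta=\kappa L/g\asymp\lambda^{-1/8}$. Bloch vectors have entries $O(L^{-1/2})$. For $v,v'\in\{v_{\mathsf F},v_{\mathsf R}\}$, the eigenvalue count gives

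$$\zeta_2\|\mathcal Gv\|\le C\theta,\qquad\zeta_2^2|\langle v,\mathcal Gv'\rangle|\le C\kappa\theta\log L,\qquad\zeta_2^2g\le C\kappa\theta.$$

Subtract the first-order corrections $\zeta_2\mathcal Gv_{\mathsf F}$ and $\frac{\sqrt3}2\zeta_2\mathcal Gv_{\mathsf R}$ from $|\mathsf F\rangle$ and $|\mathsf R\rangle$. Duhamel's formula then bounds the total error by $C\theta\log L\to0$. ∎

Let $H_*$ be the part of $H_0+\sum Z_X$ independent of $\zeta_1$, and let $Z'$ be the part linear in $\zeta_1$. Under $H_*$, block $\mathsf S$ is isolated. We have $\|Z'\|\le C\kappa\lambda^{1/80}$.

### Step 3: The loaders

Each block receives its own loader. A block and its loader form a *cell*.

*Register.* Take a path of $\lambda^3$ sites, the *spine*. Join its first site to the first site of the block by the *interface bond*. Join each spine site $x>\lambda$ to its own supply site. Add $\lambda^8$ *batteries*, each consisting of a supply site joined to one other site. All these bonds have amplitude $\delta$. Initially every supply site holds one particle, and the rest of the register and the block are empty.

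*Program.* For each $\ell=1,\dots,\lambda$ and each color in turn, there is a round in which blocks of that color pass from $N_j(\ell-1)$ to $N_j(\ell)$ particles. Let $\nu$ be the increase of the $H_*$-energy when block $j$ receives its particle. No $Z_X$ contains two blocks of one color. Hence $\nu$ does not depend on which other blocks have already been served in that round.

The spine holds a pyramid $n_x=\max\{r+1-x,0\}$. Before a delivery, adjust $r$ one unit at a time to the nonnegative integer nearest to $\nu/2$. This is done by carrying single particles from or to supply sites. Then carry one more particle along the spine into the block.

Two rounds follow. In the first, the loader of $\mathsf S$ delivers a particle into the first excited level, creating the signal. In the second, each loader *parks*: it lowers its pyramid until $2r=\nu_j(\lambda)-\frac\sigma2\sqrt\lambda+O(1)$.

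Neighboring spine occupations always differ by at most three. Thus the $i$-th hop changes the energy of register and channel by a bounded amount $\Delta_i$. After each hop, insert a hop in a fresh battery. A round then has at most $\lambda^6$ hops.

*Track.* Take a path with positions $s=0,\dots,\Sigma$, where $\Sigma=\lambda^{100}$. One particle, the *head*, starts at $s=0$. Reserve every $\lambda^{90}$-th bond as a slot, and give each round $\lambda^6$ consecutive slots. Assign the hops to these slots in order, with each delivery in the last slot of its round. All used slots precede position $\lambda^{98}$. Delete the bond at each used slot, and call its endpoints *terminals*.

*Modules.* Each spine site and each initially empty battery site is the center of a *module*. Join the center, with amplitude $\epsilon$, to the first sites of two paths of length $\lambda^9$, called *buses*. The buses have constant hopping and are initially empty.

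Assign each hop to a module at one of its ends. Attach its earlier terminal to the first bus with amplitude $\epsilon\phi$, and its later terminal to the second bus with amplitude $\epsilon$. Each hop has its own parameter $\phi$. The terminals belong to the module. Register bonds, interface bonds and the remaining track bonds are called *slow*.

*Nominal energies.* Draw the following independently and uniformly from $[0,1]$:

- the potentials of the register sites, except the battery supplies;
- a common potential for the buses;
- a number $\alpha_i$ for each program hop, and one final such number.

Give the track sites one-particle energy $\alpha_i$ before hop $i$, then $\alpha_i-\Delta_i$ until the following battery hop, and then $\alpha_{i+1}$. Choose that battery's supply potential to conserve energy. All potentials are bounded by an absolute constant. Choose the bus hopping to be a constant so large that every track energy lies well inside the bus band.

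*Embedding.* A loader fits in a slab of bounded thickness and has diameter poly. Put the module centers on a line, with the buses perpendicular to it in one plane. Put the supplies in the plane below. Put the terminals in the plane above, at well separated distances from the line. Route the track segments in further planes, using separate planes for the two directions and detours to obtain the required lengths. Parity is fixed by moving a terminal one site along its bus. Take the slabs perpendicular to the strands of the ring, on opposite sides for the two strands.

### Step 4: Tuning the clocks

Restrict each module to at most 100 particles away from its center. Restrict each module and each remaining site to at most $2\lambda$ particles. Add their Hamiltonians to $H_0$ and $H_*$.

Repeat the construction (S5)–(S6), treating modules as additional blocks and including the interface bonds among the links. The terms independent of $\delta$ are unchanged. Since $\zeta_1\le\delta$, we obtain

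$$e^GHe^{-G}=H_*+Z'+\sum_eB_e+\mathcal R+O(\delta^3). \tag{S8}$$

Here $B_e$ is linear in the slow bond $e$. It equals that bond unless $e$ is an interface. The symbol $\mathcal R$ denotes a sum of $O(L)$ self-adjoint terms of norm $\delta^2\,\mathrm{poly}$, each acting on $O(K)$ consecutive cells, with boundedly many terms per cell.

Consider head positions $\mathbf s=(s_j)$ that differ by at most $\lambda^{70}$. Let $|\mathbf s\rangle$ be the product state prescribed by the hops preceding these positions. In each module, use the eigenvector that continues the prescribed Fock state at $\epsilon=0$; it is shown below to be nondegenerate.

Call these states *legal*. Also call legal the states with all loaders parked and the signal at any block, and the states in which the loader of $\mathsf S$ has no head and has made no hop.

**Lemma 6.** *Let $e$ be an interface bond and $\Psi$ a legal state. If its loader is parked, $B_e\Psi$ is negligible. Otherwise, up to a negligible error, the channel part of $B_e\Psi$ lies in a space $\mathcal V$ of dimension poly. This space is invariant under all channel terms of $H_*$, and its states differ from $\Psi$ only within $K$ blocks of $e$.*

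*Proof.* For the loader of $\mathsf S$ before parking, take all states of that isolated block.

For the other loaders and $\ell\le\ell_0$, Lemma 3 and (N1) show that each $Z_X$ conserves all fillings and the set of excited blocks. Take all states of the nearby blocks with fillings reachable in $K$ hops. The dimension is at most $\ell_0^{C(K)}\le\lambda$.

Now let $\ell>\ell_0$, and let $e$ be attached to block $j$. The program keeps

$$2r=\nu_j(\ell)-\varsigma\sqrt\ell,\qquad -o(1)\le\varsigma\le\sigma/2+o(1).$$

Consider a transition that changes the channel fillings by $k$ and the occupation of the first spine site by $l$. It changes the module energy by $2rl+O(1)$. By (N2), we may assume that the channel's excitation energy is $O(\ell^{3/4})$.

The terms of order $\ell$ in the energy balance force $l=-\sum k_i=\pm1$. What remains is (S7) for $k+le_j$, with an additional term $l\varsigma\sqrt\ell$. By (S3), no block is excited, $k=-le_j$, and $\varsigma=o(1)$. Thus $\mathcal V$ is spanned by $|\mathbf N\pm e_j\rangle$.

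With one signal present, the second argument of Lemma 4 likewise forces $\varsigma=o(1)$. A parked loader has $\varsigma=\sigma/2+o(1)$, so no transition is possible. ∎

Let $\mathsf C_j$ move the $j$-th clock between $s-1$ and $s$ with amplitude $\kappa\sqrt{s(\Sigma+1-s)}$. Put $\mathsf C_j=0$ for a loader without a head.

**Lemma 7.** *The loader parameters can be chosen so that the $H_*$-energy is independent of the legal head positions. Moreover, there is an anti-Hermitian $G'=\sum_eG'_e$ such that, on legal states,*

$$\sum_e\big(B_e+[G'_e,H_*]\big)=\sum_j\mathsf C_j \tag{S9}$$

*up to a negligible error per bond. Each $G'_e$ has norm $\delta\,\mathrm{poly}$ and acts on $O(K)$ consecutive cells.*

*Proof.* **Excluding unwanted resonances.** Fix a loader and set $\epsilon=0$ inside its modules. Compare a legal state with every eigenstate in the sectors reached by one slow bond, using $\mathcal V$ for an interface. Compare it also with the other eigenstates of each module at the same particle number. There are poly many energy differences, because a module has at most 100 particles away from its center.

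Each difference is an affine function of the random parameters, with integer coefficients. Suppose that it is constant. Shifting all $\alpha_i$ and the bus potential together shows that the number of particles on the track and buses is unchanged. Dependence on the individual $\alpha_i$ and the bus potential shows that the head stays put, crosses a track bond, or passes between the two terminals of one hop. Dependence on the register potentials then forces the corresponding change in the register.

Thus the loader makes a legal move. For a delivery, the legal channel state is separated by at least $\eta$ from the other eigenstates in $\mathcal V$ with the same total particle number. This follows from Lemmas 2(a) and 3.

By a union bound, we can make all unwanted differences at least $2\rho$ in modulus, where $\rho^{-1}=\mathrm{poly}$. In particular, the legal module levels are simple. Their eigenvectors are analytic in $\epsilon$ on a disk of radius $1/\mathrm{poly}$. Restoring $\epsilon$, and changing track potentials by at most $\epsilon^{1/2}$, leaves all unwanted differences larger than $\rho$.

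**The wanted amplitudes.** Suppose a hop removes a particle from a module center with occupation $n$ and potential $\mu$, while the head energy changes from $\alpha$ to $\alpha'$. Put

$$p_1=\alpha'-(\mu+2n-1),\qquad p_2=\alpha-\alpha',\qquad p=p_1+p_2.$$

We need the matrix element of the center's annihilation operator between the two module eigenvectors. At lowest order, each of the four bonds between the terminals is used once, and each bus holds at most one particle. The element is therefore

$$\epsilon^4\phi\,\Gamma\Gamma'\mathcal A+O(\epsilon^5\,\mathrm{poly}).$$

Here $\Gamma$ and $\Gamma'$ are the one-particle bus Green functions between the attachment points, at energies $\alpha$ and $\alpha'$. The factor $\mathcal A$ sums the six orders of one absorption and two emissions at the center. Grouping them by whether the absorption comes first, second or last gives

$$\mathcal A=\frac{\sqrt n}{p_1p_2}\Big[\frac{(n+1)p}{p-2}-2n+\frac{(n-1)p}{p+2}\Big]=\frac{4\sqrt n\,(\alpha-\mu+1)}{p_1p_2\,(p^2-4)}. \tag{S10}$$

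Hops into the center follow by taking adjoints.

The Green functions are ratios of sines, and $\alpha-\mu+1$ is nonconstant. Enlarging the union bound ensures $|\Gamma\Gamma'\mathcal A|\ge1/\mathrm{poly}$ for every hop.

For an internal hop, the other end of the bond contributes its Bose factor, up to $1+o(1)$. For a delivery, $B_e$ contains the module operator exactly once, so the module matrix element factors out. The remaining factor is the block element of Lemma 2(b), with a correction $O(\eta\sqrt\ell)$ from terms containing links. For $\mathsf S$ there is no correction.

Each hop thus has amplitude $(1+o(1))\kappa\phi M$, where $M$ is real, is determined by the nominal parameters, and satisfies $|M|^{\pm1}\le\mathrm{poly}$. Each track bond has effective amplitude $1+o(1)$ times its bare amplitude.

**Exact tuning.** There is one adjustable potential for each track position. There is one adjustable amplitude, either a track bond or a $\phi$, for each step. Let the potentials vary within $\epsilon^{1/2}$ of their nominal values. Let the amplitudes vary within a factor two of the values that solve the leading-order equations.

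The energy corrections are $O(\epsilon\,\mathrm{poly})$ and the relative amplitude corrections are $o(1)$. Both are continuous in these parameters. Solving each equation for its own parameter therefore defines a continuous map of this box into itself. A Brouwer fixed point gives exactly equal energies and exactly the amplitudes of $\mathsf C_j$. At this point $|\phi|\le\mathrm{poly}$, and all track amplitudes are at most $\delta$.

**Eliminating the rest.** Define $G'_e$ by applying the second formula in (S5) to $B_e$, with cutoff $\rho$. In place of $H_0$, use the Hamiltonians of the units joined by $e$. For an interface, add all channel terms of $H_*$ within $3K$ blocks.

By Lemma 6, the omitted terms act as the same scalar before and after the transition. Thus $B_e+[G'_e,H_*]$ retains only transitions that change the energy by at most $\rho$. These are the legal moves. For a parked interface, both $B_e$ and $G'_e$ are negligible on the invariant span of the signal states. This proves (S9). ∎

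Each bond sees only poly many local legal configurations. The estimates therefore extend from legal basis states to their span.

### Step 5: The full evolution

Conjugating (S8) by $e^{G'}$ gives, on the legal span,

$$e^{G'}e^GHe^{-G}e^{-G'}=H_*+Z'+\sum_j\mathsf C_j+\mathcal R+O(L\delta^3\,\mathrm{poly}), \tag{S11}$$

with a new $\mathcal R$ of the same type.

*Removing the restrictions.* Equation (S11) also holds for the unrestricted $H$. The omitted terms lead out of the restricted space. Together with their adjoints, they are local and have norm $O(\lambda)$. Conjugate them and expand in the slow bonds. Orders two and higher belong to $\mathcal R$ or to the remainder.

At orders zero and one, an omitted term acts on $\Psi$ or $G'_e\Psi$, with $\Psi$ legal, after boundedly many terms of $G$. These contributions are negligible for three reasons:

- Particle numbers stay well below $2\lambda$.
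- By Lemma 6 and (N2), $\mathcal E_j\le\ell_0^3\ll\lambda^{1/100}$, up to negligible errors.
- The amplitude for 100 particles away from a module center is $O((\epsilon\,\mathrm{poly})^{99})$, which is negligible.

The last estimate follows from the convergent expansions of the module eigenvectors, of the reduced resolvents in $G'_e\Psi$, and of the evolutions in (S5). Each additional displaced particle requires a bond of amplitude $\epsilon$.

*The approximate solution.* Since $\mathsf C_j=2\kappa S_x$ for spin $\Sigma/2$, the head positions under $\sum_j\mathsf C_j$ are independent binomial variables with parameters $\Sigma$ and $\sin^2\kappa t$. By Hoeffding's inequality, they differ by less than $\lambda^{70}$, except with probability $O(Le^{-\lambda})$. For

$$t_1:=\frac2{\lambda\kappa}\le t\le T,$$

all loaders are parked, with the same exceptional probability.

Define $\Psi(t)$ as follows. Until $t_1$, let only the clocks evolve. Omitting $Z'$ during this time costs $t_1\|Z'\|=o(1)$. After $t_1$, let the clocks continue and put the channel in the state $e^{-i(t-t_1)\mathsf h}|\mathsf S\rangle$.

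*The second-order terms.* We claim that

$$\|(\mathcal R-\bar r(t))\Psi(t)\|\le\sqrt L\,\delta^2\,\mathrm{poly} \tag{S12}$$

for a real scalar $\bar r(t)$.

Before $t_1$, the state is a product over cells. Subtract from each term $\mathcal R_X$ its expectation. Terms on disjoint sets then give orthogonal vectors, and (S12) follows.

After $t_1$, the state has the form $\sum_jf_j\Psi_j$. Here $\|f\|=1$, and $\Psi_j$ is a product state with the signal at $j$. Center each $\mathcal R_X$ in the corresponding product state without a signal. For disjoint $X,X'$, the element $\langle\mathcal R_X\Psi_j,\mathcal R_{X'}\Psi_{j'}\rangle$ vanishes unless $\{j,j'\}$ meets both sets. The disjoint pairs therefore contribute at most

$$\delta^4\,\mathrm{poly}\,\Big(\sum_X\|1_Xf\|\Big)^2\le L\delta^4\,\mathrm{poly}$$

to the squared norm. The $O(L)$ overlapping pairs obey the same bound. This proves (S12).

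By Duhamel's formula, the exact evolution of $e^{-G}e^{-G'}\Psi(0)$ agrees, up to a phase, with $e^{-G}e^{-G'}\Psi(t)$. For $t\le T$, the error is at most

$$o(1)+T\big(\sqrt L\,\delta^2+L\delta^3\big)\,\mathrm{poly}=o(1)+\epsilon^4\,\mathrm{poly}=o(1). \tag{S13}$$

**Proof of Theorem 1.** Let $\psi_\lambda=\Psi(0)$. It is a Fock state with one particle on each supply site and at the start of each track.

All blocks and modules are initially empty, so $G\psi_\lambda=0$. The argument for (S12), applied to $\mathrm iG'$, shows that $e^{-G'}$ changes $\Psi(t)$ only by a phase and an error $\sqrt L\,\delta\,\mathrm{poly}=o(1)$. For $O=(-1)^{N_{\mathsf R}}$, locality gives $\|e^GOe^{-G}-O\|\le C\eta$.

Let $t\le T$ and $t/T\to1$. By (S13) and Lemma 5, block $\mathsf R$ has the parity of $N_{\mathsf R}(\lambda)+1$ at time $t$, with probability tending to one.

Now remove the head from the loader of $\mathsf S$. That block stays empty, while all other blocks are filled as before. After $t_1$, the operator $Z'$ would move a particle into $\mathsf S$ and release energy of order $\lambda$. By (N1) and (N2), it is negligible. Hence (S13) holds with no signal, and $\mathsf R$ has the parity of $N_{\mathsf R}(\lambda)$ with probability tending to one.

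The removed particle lies within distance poly of $\mathsf S$. Its distance from $\mathsf R$ is therefore at least

$$cL\asymp\lambda^{1/4}T\asymp T^{1+1/(96A)}.$$

Finally, place the systems for all large $\lambda$ in disjoint parts of $\mathbb Z^3$. Set all other hoppings and potentials to zero, and leave all other sites empty. This defines one Hamiltonian and one Fock state. The times $T_\lambda=\frac\pi2\lambda^{24A}$ satisfy $T_{\lambda-1}/T_\lambda\to1$. For $t\in(T_{\lambda-1},T_\lambda]$, take $x_t$ to be the initial position of the head of $\mathsf S$, and $Y_t=\mathsf R$, in the $\lambda$-th system. This proves the theorem with $c=1/(100A)$. ∎
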